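\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\SIZE}{SIZE}
\DeclareMathOperator{\LIN}{LIN}
\DeclareMathOperator{\Repack}{Repack}
\newcommand{\eps}{\epsilon}
\newcommand{\wide}{\mathrm{wide}}

\title{Online Strip Packing with Optimal Migration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online strip packing when earlier items may be repacked. Jansen, Klein, Kosche, and Ladewig gave an AFPTAS whose amortized migration factor is polynomial in $1/\eps$. Berndt et al.\ reduced the factor to $O(1/\eps)$, but their algorithm occasionally repacks the whole instance in one step. We give an AFPTAS that, in \emph{every} time interval, repacks at most $O(1/\eps)$ times the area that arrives or departs in the interval, plus $1$. If items only arrive and have heights in $[1/\Delta,1]$, its migration factor is $O(\Delta/\eps)$ without any amortization. We prove that both factors are optimal. For arbitrary heights, we raise the lower bound on the ratio achievable without amortization from $4/3$ to $248/161$. Finally, we obtain the optimal non-amortized factor $O(1/\eps)$ for fully dynamic bin packing, where the best previous bound was $O(\eps^{-4}\log(1/\eps))$.
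\end{abstract}

\section{Introduction}

In \emph{strip packing}, rectangular items must be placed in a strip of width $1$, without overlaps or rotations, so that the top of the packing is as low as possible. In the \emph{relaxed online} version studied by Jansen, Klein, Kosche, and Ladewig \cite{JKKL}, items are revealed one at a time, and the algorithm may change the positions of earlier items. In the \emph{fully dynamic} version, items may also depart.

Repacking is measured in the migration model of Sanders, Sivadasan, and Skutella \cite{SSS}. Let $i_t$ be the item that arrives or departs at time $t$; we call either event an \emph{update}. Let $\Repack(t)$ be the total area of the items moved at time $t$. An algorithm has \emph{strict} migration factor $\mu$ if $\Repack(t)$ is always at most $\mu$ times the area of $i_t$. It has \emph{amortized} migration factor $\mu$ if this inequality holds after summing over any prefix of the input.

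\paragraph{Preliminaries}
An item $i$ has width $w(i)\in(0,1]$, height $h(i)\in(0,1]$, and area $\SIZE(i)=w(i)h(i)$. The set of items present at time $t$ is $I(t)$, and $\OPT$ denotes the minimum packing height. An algorithm has \emph{asymptotic ratio} $\rho$ if its height is always at most $\rho\OPT(I(t))+o(\OPT(I(t)))$. An \emph{AFPTAS} achieves ratio $1+\eps$ for every $\eps>0$, in time polynomial in $1/\eps$ and the length of the input seen so far. All algorithms in this paper are deterministic.

\subsection{Related Work}

\paragraph{Offline}
Karmarkar and Karp \cite{KK} gave an AFPTAS for bin packing, and Kenyon and R\'emila \cite{KR} gave one for strip packing. Han et al.\ \cite{HIYZ} reduced strip packing to bin packing by stacking items into containers of equal height.

\paragraph{Online}
Without repacking, strip packing admits asymptotic ratio $1.58889$ \cite{HIYZ}. It inherits the lower bounds for online bin packing, such as the bound $248/161\approx1.5404$ of Balogh, B\'ek\'esi, and Galambos \cite{BBG}.

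\paragraph{Related results on the migration model}
For bin packing, Epstein and Levin \cite{EL} obtained ratio $1+\eps$ with a strict factor exponential in $1/\eps$, and Jansen and Klein \cite{JK} made the factor polynomial. Berndt, Jansen, and Klein \cite{BJK} achieved $O(\eps^{-3}\log(1/\eps))$ for arrivals and $O(\eps^{-4}\log(1/\eps))$ in the fully dynamic setting. They also proved a lower bound of $\Omega(1/\eps)$. Gupta et al.\ \cite{GGKW} showed that the optimal \emph{amortized} factor for fully dynamic bin packing is $\Theta(1/\eps)$; their lower bound relies on departures. For makespan scheduling, the strict factor must be exponential in $1/\eps$ \cite{DFMV}.

For strip packing, the main theorem of \cite{JKKL} is an AFPTAS for arrivals with amortized factor $O(\eps^{-10}\log^2(1/\eps))$. The same paper shows that no strict factor permits a ratio below $4/3$. Berndt, Dreismann, Grage, Jansen, and Knof \cite{BDGJK} then reached amortized factor $O(1/\eps)$, also with departures. They recompute the entire packing whenever an $\eps$-fraction of the area has changed, so the repacking in a single step is unbounded.

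\paragraph{Our contribution}
Our main result keeps the factor $O(1/\eps)$ and never saves up more migration than the area of one item.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1/2]$ there is an algorithm for fully dynamic strip packing whose height is always at most
\[
(1+\eps)\OPT(I(t))+O\bigl(\eps^{-2}\log^2(1/\eps)\bigr).
\]
It runs in time polynomial in $1/\eps$ and the input length, and for some $\mu=O(1/\eps)$ it has the following properties.
\begin{enumerate}
\item[(a)] For all $t_1\le t_2$,
\[
\sum_{t=t_1}^{t_2}\Repack(t)\le\mu\sum_{t=t_1}^{t_2}\SIZE(i_t)+1 .
\]
For $t_1=1$ the term $+1$ can be omitted.
\item[(b)] Whenever $i_t$ arrives, $\Repack(t)\le\mu\,w(i_t)$.
\end{enumerate}
In particular, if items only arrive and have heights in $[1/\Delta,1]$, the strict migration factor is $O(\Delta/\eps)$.
\end{theorem}

Both factors are optimal, already in the arrival-only model of \cite{JKKL}.

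\begin{theorem}\label{thm:lower}
Let $\eps\le1/1440$. Every algorithm for relaxed online strip packing with asymptotic ratio $1+\eps$ has
\begin{enumerate}
\item[(a)] amortized migration factor $\Omega(1/\eps)$, even if all heights are $1$;
\item[(b)] strict migration factor $\Omega(\Delta/\eps)$ on inputs with heights in $[1/\Delta,1]$, for every $\Delta\ge1$.
\end{enumerate}
\end{theorem}

The strict guarantee cannot be extended to arbitrary heights or to departures.

\begin{theorem}\label{thm:strict}
Consider an algorithm with a finite strict migration factor.
\begin{enumerate}
\item[(a)] For arrivals of arbitrary heights, its asymptotic ratio is at least $248/161$.
\item[(b)] If items may depart, it has no finite asymptotic ratio, even if all heights are $1$.
\end{enumerate}
\end{theorem}

Part (b) uses the fact that the rows of a strip are ordered. Bins are not, and for them we match the lower bound of \cite{BJK}.

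\begin{theorem}\label{thm:bins}
There is an AFPTAS for fully dynamic bin packing with strict migration factor $O(1/\eps)$. It uses at most $(1+\eps)\OPT+O(\eps^{-1}\log^2(1/\eps))$ bins.
\end{theorem}

We do not determine the best ratio in Theorem~\ref{thm:strict}(a); it lies between $248/161$ and the value $1.58889$ from \cite{HIYZ}. Nor do we claim that our additive terms are optimal. The approach of \cite{BDGJK} inherits its additive term from an offline scheme, and the additive term of \cite{BJK} is smaller than ours by a logarithmic factor.

\subsection{Technical Contribution}

\paragraph{Samples}
As in \cite{HIYZ,JKKL}, items are stacked into containers, and containers are placed in levels. Unlike \cite{JKKL}, we maintain neither a rounding nor an LP solution. We show that every packing contains about $m=O(\eps^{-1}\log^2(1/\eps))$ levels whose items form an approximately scaled-down copy of the whole instance. If the packing is far from optimal, repacking only these levels saves $\Omega(\eps m)$ levels. This exchange rate gives the factor $1/\eps$. The sample is found by iterated rounding and geometric grouping in the manner of \cite{KK}, applied to the levels of the current packing.

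\paragraph{Narrow items}
For Theorem~\ref{thm:main}(b), the arrival of a narrow item must not move anything. We therefore choose the sample so that it also carries its share of the space wasted inside containers. Then First Fit handles narrow arrivals without migration.

\paragraph{Gradual execution}
A sample is repacked one item at a time, by way of a few spare levels. Spreading a rebuild over later updates is a standard idea. See \cite{SS} for matchings, and \cite{BFFFG} for storage reallocation, where the worst-case bound also has an additive term for one largest object.

\subsection{Lower Bounds}

The proofs examine horizontal lines through the packing. We ignore the finitely many lines that contain an edge of an item.

As in \cite{GGKW}, the first construction uses small items to force the algorithm back and forth between two very different packings. Instead of letting these items depart, we send further items that absorb them.

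\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $K$ be the largest multiple of $3$ with $K\le1/(480\eps)$, and let $M=24K$. We use the following items of height $1$, with widths given in units of $1/M$:
\[
a_j:\ 12K+2j,\qquad b_j:\ 12K-1-2j\quad(1\le j\le K),\qquad
\text{grain}:\ 3,\qquad\text{absorber}:\ 15K .
\]
Let $n$ be a large multiple of $12$ and $N=Kn$. The input starts with $n$ copies of every $a_j$ and every $b_j$. Then $K$ rounds follow, each consisting of $9N$ grains and then $3n$ absorbers.

An absorber and $3K$ grains fill a row exactly. So after $r$ complete rounds we have $\OPT\le N+3nr\le4N$. After the grains of the next round, there is a packing without any waste. Indeed, the grains of earlier rounds go with the absorbers, and we form $n$ copies of each of the full rows
\[
\{a_j,\,b_{j+1},\,1\text{ grain}\}\ \ (j<K),\qquad
\{a_K,\,10K/3\text{ grains}\},\qquad\{b_1,\,4K+1\text{ grains}\}.
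\]
The remaining $2N/3$ grains fill $n/12$ rows. For large $n$, the height of the algorithm at all these moments is at most $\OPT+5\eps N\le\OPT+N/(4M)$.

Call a line \emph{paired} if it meets an $a_j$ and a $b_j$ with the same index, and let $q$ be the measure of the paired lines. On a paired line one unit remains, and no item fits into it. After the grains of a round, the height is therefore at least $\SIZE+q/M=\OPT+q/M$. Hence $q\le N/4$.

Now consider the packing after $r\ge0$ complete rounds. Give $a_j$ the price $\frac12+\frac jM$, $b_j$ the price $\frac12-\frac jM$, absorbers the price $1$, and grains the price $0$. A line that meets an absorber meets no other item of positive price. Any other line meets at most two such items, at most one of which is an $a_i$, and it meets both $a_i$ and $b_j$ only if $j\ge i$. So every line has price at most $1$, and an unpaired line that meets some $a_i$ has price at most $1-1/M$. Lines of the latter kind have measure $N-q$. Integrating the prices shows that the height is at least $N+3nr+(N-q)/M$. Hence $q\ge3N/4$.

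Thus, in each round, lines of measure at least $N/2$ cease to be paired while the grains arrive. On each of them an $a_j$ or a $b_j$ must move. These items have height $1$ and area more than $1/3$, so each round repacks area at least $N/6$. The whole input has area at most $4N$, so the amortized factor is at least $K/24$. This proves (a).

For (b), let $d=\lfloor\Delta\rfloor$ and replace each grain by $d$ grains of height $1/d$. The argument is unchanged. Some grain, of area $3/(Md)$, causes an item of area more than $1/3$ to move, so the strict factor is at least $Md/9$.
\end{proof}

Letting $d$ grow also shows that, for small $\eps$, the term $+1$ in Theorem~\ref{thm:main}(a) cannot be replaced by a constant below $1/3$, however large $\mu$ is.

For Theorem~\ref{thm:strict}(a) we use the widths and the weighting method of \cite{BBG}. Earlier items are frozen by making later ones much flatter. This extends the argument of \cite{JKKL} and parallels the use of decreasing movement costs in \cite{GGKW}.

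\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Let $\mu$ be the strict migration factor.

(a) Fix $k\ge1$ and a large multiple $n$ of $6\cdot7^{k-1}$. We send batches $j=k,k-1,\dots,1,0,-1$ in this order, each of total height $n$. The \emph{nominal width} of batch $j$ is $7^{-j}$ for $j\ge1$, $1/3$ for $j=0$, and $1/2$ for $j=-1$. The actual widths are larger by a sufficiently small $\eta>0$. Items of the first batch have height $1$, and from one batch to the next the item height is divided by an integer greater than $\mu7^k$. Thus no item moves once its batch is complete. Placing columns side by side shows that the optimum $\OPT_j$ after batch $j$ satisfies
\[
\OPT_j\le\frac{n}{6\cdot7^{j-1}}\quad(j\ge1),\qquad\OPT_0\le\frac n2,\qquad\OPT_{-1}\le n .
\]

Give the items of batch $j\ge1$ weight $\frac72\,7^{-j}$, and those of the last two batches weight $1$. A line that meets no batch earlier than $j$ has weight at most $c_j$, where
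\[
c_{-1}=1,\qquad c_0=2,\qquad c_j=\tfrac72(1-7^{-j})\quad(j\ge1).
\]
This is clear for $j\le0$. For $j\ge1$, every item on the line can be replaced by items of batch $j$ with the same total weight and no larger total nominal width. The nominal widths on a line sum to less than $1$, so at most $7^j-1$ items result.

Let $Y_j$ be the measure of the lines that meet one of the batches $k,\dots,j$. For an algorithm of ratio $\rho$ we have $Y_j\le\rho\OPT_j+o(n)$. Put $c_{-2}=0$ and integrate the weights:
\begin{align*}
n\Bigl(2+\tfrac7{12}(1-7^{-k})\Bigr)&\le\sum_{j=-1}^k(c_j-c_{j-1})Y_j\\
&\le\rho n\Bigl(1+\tfrac12+\tfrac16+\tfrac12\sum_{j\ge2}49^{1-j}\Bigr)+o(n)=\tfrac{161}{96}\rho n+o(n).
\end{align*}
Letting first $n$ and then $k$ tend to infinity gives $\rho\ge248/161$.

(b) If the ratio is finite, there is an integer $\rho$ such that the height is at most $\rho k$ whenever the optimum is a positive integer $k$. Choose integers $Z>\mu+1$ and $r>4\mu$. Let $k_p=(4\rho+1)^p$ and $n=2k_r$. We send batches $j=1,\dots,n$, where batch $j$ consists of $Z^{n-j}$ items of height $1$ and width $Z^{j-n}$. Each batch has area $1$. At the end of batch $j$, the items of batch $j'\le j$ have \emph{age} $j-j'+1$.

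At the end of any batch, every item of age $k$ lies below height $\rho k$. Indeed, all older items could depart next. None of these departures can move an item of age at most $k$, and afterwards the optimum is $k$.

Fix $0\le p<r$, and consider the items of the first $n/2$ batches. If such an item does not move between ages $k_p$ and $k_{p+1}$, it lies below height $\rho k_p$ at the ends of $4\rho k_p$ different batches. Summed over all $n$ batch ends, the area below this height is $n\rho k_p$. So these items have total area at most $n/4$, and items of area at least $n/4$ do move between the two ages. Summing over $p$, the algorithm repacks area at least $rn/4>\mu n$ while area $n$ arrives. This is a contradiction.
\end{proof}

\subsection{Remainder of the Paper}

Section~\ref{sec:containers} shows how to find and repack a sample. Section~\ref{sec:operations} maintains a near-optimal packing by repacking one sample at a time. Section~\ref{sec:migration} spreads this work over the updates and proves Theorem~\ref{thm:main}. Theorem~\ref{thm:bins} is proved in Appendix~\ref{app:bins}.

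From now on, $\eps=2^{-\omega}$ for an integer $\omega\ge8$. We aim for ratio $1+O(\eps)$ and rescale $\eps$ at the end. An item is \emph{wide} if $w(i)>\eps$ and \emph{narrow} otherwise. The wide items of a set $J$ form the set $J^{\wide}$.

\section{Container Packing}\label{sec:containers}

Let $h_B=1/\eps$. If all items are known to have height $1$, we may take $h_B=1$ instead. We will only use that $h_B\ge1$ and that
\begin{equation}\label{eq:full}
\text{a stack that one more item would raise above $h_B$ has height at least $(1-\eps)h_B$.}
\end{equation}

\begin{definition}[Container packing]
A \emph{container} is a rectangle of height $h_B$ that holds a stack of items, possibly with holes. A \emph{container packing} of $I$ consists of \emph{levels} $1,\dots,N$ of width $1$ and height $h_B$. In each level, containers stand side by side, starting at the left boundary. We write $I_\ell$ for the items in level $\ell$ and $u_\ell$ for the total width of its containers. For a set $S$ of levels, $I_S=\bigcup_{\ell\in S}I_\ell$.
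\end{definition}

\subsection{LP Formulation}

In this subsection, item heights may be arbitrary nonnegative numbers. For a set $J$ of items, let $b_w$ be the total height of its items of width $w$. A \emph{pattern} $P$ is a multiset of widths from $J$ with sum at most $1$, and $a(P,w)$ is the multiplicity of $w$ in $P$. The usual relaxation \cite{KK,KR} is
\[
\LIN(J)=\min\Bigl\{\sum_Px_P\ :\ \sum_Pa(P,w)x_P\ge b_w\text{ for all }w,\ x\ge0\Bigr\}.
\]
It is subadditive, and it scales linearly when all heights are scaled. We say that $J$ is \emph{dominated} by $J'$ if, for every $z$, the items of width at least $z$ have no larger total height in $J$ than in $J'$. The following facts are standard.

\begin{lemma}\label{lem:lp}\leavevmode
\begin{enumerate}
\item[(i)] $\SIZE(J)\le\LIN(J)\le\OPT(J)$ and $\LIN(J)\le2\SIZE(J)$.
\item[(ii)] If $J$ is dominated by $J'$, then $\LIN(J)\le\LIN(J')$.
\item[(iii)] $\LIN(J)\le\max\{\LIN(J^{\wide}),\ \SIZE(J)/(1-\eps)\}$.
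\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every pattern has width at most $1$. The horizontal lines of a packing give a feasible solution. The pattern with $\lfloor1/w\rfloor$ copies of $w$ has width more than $1/2$.

(ii) Proceeding from the widest item, match the height of $J$ to equal portions of the height of $J'$ that have at least the same width. Substitute the narrower widths in a solution for $J'$.

(iii) Let $T$ be the right-hand side. Consider the vectors $x\ge0$ of total value $T$ that cover every wide width exactly and cover no narrow width more than required. Such vectors exist, since the empty pattern is allowed. Take one that covers the largest area. Suppose that some narrow width is not fully covered. Then every pattern in use has width more than $1-\eps$, as otherwise we could add this width to part of it. The covered area thus exceeds $(1-\eps)T\ge\SIZE(J)$, which is impossible.
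\end{proof}

We use the following result as a black box.

\begin{theorem}[Karmarkar and Karp \cite{KK}]\label{thm:kk}
Let $J$ be a set of items of height $1$, that is, a bin packing instance. In polynomial time one can compute a number in $[\LIN(J),\LIN(J)+1]$ and a packing of $J$ into $\LIN(J)+O(\log^2(\LIN(J)+2))$ bins.
\end{theorem}

Set
\[
\beta=c\,\omega^2,\qquad m=\beta/\eps .
\]
Since $\log m=O(\omega+\log c)$, we can choose the integer $c$, independently of $\eps$, so that two conditions hold. First, $\beta\ge9\omega\log_2m$; in particular $\beta\ge4(\omega+3)$. Second, the additive term in Theorem~\ref{thm:kk} is at most $\beta-1$ whenever $\LIN(J)\le2m$. We will use that
\begin{equation}\label{eq:slack}
y/(1-\eps)\le y+2\beta\qquad\text{for }0\le y\le m .
\end{equation}

For a container packing of $I$, put
\[
U=\sum_\ell u_\ell,\qquad A=\SIZE(I)/h_B,\qquad L=\LIN(I)/h_B .
\]
Then $A\le U\le N$ and $A\le L\le\min\{2A,N\}$.

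\subsection{Offline Repacking}

The next lemma follows the reduction of Han et al.\ \cite{HIYZ}.

\begin{lemma}\label{lem:repack}
Let $\LIN(J)\le mh_B$. In polynomial time one can compute a container packing of $J$ with at most $\LIN(J)/h_B+3\beta$ levels, whose containers have total width at most $\SIZE(J)/h_B+3\beta$.
\end{lemma}

\begin{proof}
Sort $J$ by non-increasing width and stack it greedily into containers $c_1,\dots,c_r$, each as wide as its first item. For $j\ge2$, the items in $c_{j-1}$ are at least as wide as $c_j$, and by \eqref{eq:full} they have total height at least $(1-\eps)h_B$. So $J$ dominates the rectangles of widths $w(c_2),\dots,w(c_r)$ and height $(1-\eps)h_B$.

By \eqref{eq:slack}, the bin packing instance $w(c_2),\dots,w(c_r)$ therefore has LP value at most $\LIN(J)/h_B+2\beta\le2m$ and total size at most $\SIZE(J)/h_B+2\beta$. Pack it by Theorem~\ref{thm:kk}, and add one level for $c_1$.
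\end{proof}

\subsection{Grouping and Sampling}

\begin{lemma}\label{lem:sample}
Consider a container packing of $I$ with $N\ge m$ levels, and let $\theta=m/N$. In polynomial time one can find a set $S$ of levels with $m-\beta\le|S|\le m$ and
\[
\sum_{\ell\in S}u_\ell\ge\theta U-\beta,\qquad
\frac{\SIZE(I_S)}{h_B}\le\theta A,\qquad
\frac{\LIN(I_S)}{h_B}\le\theta L+2\beta .
\]
\end{lemma}

\begin{proof}
For $x\in[0,1]^N$, let $J(x)$ arise from $I^{\wide}$ by multiplying the height of every item in level $\ell$ by $x_\ell$. Let $F=\{\ell:0<x_\ell<1\}$ be the set of fractional levels. We start with $x=(\theta,\dots,\theta)$ and $k=m$, and we maintain $\sum_{\ell\in F}x_\ell\le k$ together with the equations
\begin{equation}\label{eq:three}
\sum_\ell x_\ell=m,\qquad\sum_\ell x_\ell u_\ell=\theta U,\qquad\sum_\ell x_\ell\SIZE(I_\ell)=\theta\SIZE(I).
\end{equation}

While $k\ge4(\omega+3)$, we perform the following step. For $0\le l<\omega$, \emph{category} $l$ consists of the items of $J(x)$ that lie in fractional levels and have width in $(2^{-l-1},2^{-l}]$. Sort each category by non-increasing width. Cut it into consecutive groups, closing a group as soon as its height in $J(x)$ reaches $8\cdot2^lh_B$. Every group of category $l$ has height at most $9\cdot2^lh_B$. Every group except the last of its category has area at least $4h_B$. The fractional levels contribute area at most $kh_B$ to $J(x)$, so there are at most $k/4+\omega$ groups.

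Consider the polytope of all $x'\in[0,1]^N$ that agree with $x$ outside $F$, satisfy \eqref{eq:three}, and give every group the same height as $x$ does. It contains $x$. A vertex $x'$ has at most $k/4+\omega+3\le k/2$ fractional coordinates. We replace $x$ by such a vertex and $k$ by $k/2$.

We bound the effect of this step on $\LIN(J(x))$. Among the grouped items, those of width at least $z$ form a union of groups and part of at most one further group. That group belongs to the category $l$ containing $z$. Hence $J(x')$ is dominated by $J(x)$ together with one extra item for each $l$, of width $2^{-l}$ and height $9\cdot2^lh_B$. Each extra item has LP value $9h_B$, so
\[
\LIN(J(x'))\le\LIN(J(x))+9\omega h_B .
\]

There is at least one step, and there are at most $\log_2m$ steps. At the end we therefore have $|F|\le4(\omega+3)\le\beta$ and $\LIN(J(x))\le(\theta L+\beta)h_B$. Let $S=\{\ell:x_\ell=1\}$. The bounds on $|S|$, on the width, and on the area follow from \eqref{eq:three}. Lemma~\ref{lem:lp} and \eqref{eq:slack} give
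\[
\LIN(I_S)/h_B\le\max\{\theta L+\beta,\ \theta A/(1-\eps)\}\le\theta L+2\beta .\qedhere
\]
\end{proof}

\section{Online Operations}\label{sec:operations}

In this section we maintain a container packing without regard to migration. We call it the \emph{nominal} packing. The actual packing will follow it with a delay.

Departures and arrivals of wide items are \emph{paying} updates. Arrivals of narrow items are not. Time is divided into \emph{phases}. A phase ends as soon as its paying updates have total area at least $\beta h_B$, and then \textsc{Rebuild} is called.

\subsection{Arrivals and Departures}

The \emph{class} of a wide item is its width rounded up to a power of two. The class of a narrow item is its width rounded up to a number of the form $\eps(1-\eps)^j$ with an integer $j\ge0$. Each class has at most one \emph{open} container, whose width equals the class. At the start of a phase no container is open.

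An arriving item is put on top of the stack in the open container of its class. If it does not fit there, that container is closed. If the class now has no open container, a new one is opened for the item. The new container is placed by First Fit: it is appended to the lowest level in which it fits, or to a new level $N+1$ if there is none.

A departing item leaves a hole. Holes are not reused, and containers keep their widths even if they become empty.

\begin{lemma}\label{lem:phase}
Let $N,U,A,L$ refer to the start of a phase, and $N',U',A',L'$ to a later moment of this phase before its \textsc{Rebuild}. Let $\nu h_B$ be the area of the narrow items that arrived in between. Then
\begin{align*}
A'&\ge A+\nu-2\beta,&U'&\le U+\nu/(1-\eps)^2+4\beta,\\
L'&\ge L-3\beta,&N'&\le\max\{N,\ U'/(1-\eps)\}+7\beta .
\end{align*}
\end{lemma}

\begin{proof}
The paying updates of a phase have area at most $(\beta+1)h_B$. This gives the bound on $A'$. By subadditivity and Lemma~\ref{lem:lp}(i), it also gives $L'\ge L-2(\beta+1)$.

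Consider a container of width $\bar w$ that was closed during the phase. By \eqref{eq:full}, the items ever put into it have area at least $(1-\eps)^2\bar wh_B$ if they are narrow, and at least $\bar wh_B/3$ if they are wide. The open containers have total width at most $1$ for the narrow classes and at most $2$ for the wide classes. So the new narrow containers have total width at most $\nu/(1-\eps)^2+1$, and the new wide containers have total width at most $3\beta+5$. The bound on $U'$ follows.

Let $\ell$ be the highest level that received a narrow container in this phase, or $\ell=0$ if there is none. By First Fit, every level below $\ell$ is filled to width more than $1-\eps$. Hence $\ell\le U'/(1-\eps)+1$. The levels above $\max\{N,\ell\}$ hold only new wide containers, and at most one of them is filled to width $1/2$ or less. There are thus at most $2(3\beta+5)+1$ such levels. As $\beta\ge12$, the bound on $N'$ follows.
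\end{proof}

\subsection{Rebuild Operation}

\textsc{Rebuild} closes all containers and then performs three steps.
\begin{enumerate}
\item If $N<m$, let $S$ be the set of all levels. Otherwise choose $S$ by Lemma~\ref{lem:sample}.
\item Replace the levels in $S$ by the container packing of $I_S$ from Lemma~\ref{lem:repack}. Let $N'$ be the resulting total number of levels.
\item Every level outside $S$ whose number is at most $N'$ keeps its number. The other levels receive the unused numbers in $\{1,\dots,N'\}$.
\end{enumerate}
Lemma~\ref{lem:repack} applies because $I_S$ is packed in at most $m$ levels.

\begin{lemma}\label{lem:rebuild}
Let $\theta=\min\{1,m/N\}$. After \textsc{Rebuild},
\[
N'\le N-\theta(N-L)+6\beta,\qquad U'\le U-\theta(U-A)+4\beta .
\]
Moreover, $|N'-N|\le m$, and there is a set $D$ of at most $2m$ numbers such that no level with a number outside $D$ is changed, created, or removed.
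\end{lemma}

\begin{proof}
For $N<m$, the two inequalities follow directly from Lemma~\ref{lem:repack}. Otherwise, Lemmas~\ref{lem:repack} and~\ref{lem:sample} give
\[
N'\le N-(m-\beta)+(\theta L+2\beta)+3\beta,\qquad
U'\le U-(\theta U-\beta)+\theta A+3\beta .
\]
Since $L\le N$, we get $N-m\le N'\le N+6\beta\le N+m$. Let $D$ consist of $S$ and all numbers $\ell$ with $\min\{N,N'\}<\ell\le\max\{N,N'\}$.
\end{proof}

\subsection{Invariant Properties and Approximation Guarantee}

We track the space wasted inside containers and the surplus of levels by the potentials
\[
\Psi=(1-48\eps)U-A,\qquad\Phi=(1-49\eps)N-L .
\]

\begin{lemma}\label{lem:invariant}
The nominal packing has the following properties.
\begin{enumerate}
\item[($\mathcal I1$)] At the start of every phase, $\Psi\le4\beta$ and $\Phi\le7\beta$.
\item[($\mathcal I2$)] At all times, $\Psi\le10\beta$ and $\Phi\le17\beta$.
\end{enumerate}
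\end{lemma}

\begin{proof}
Initially both potentials are $0$. We proceed by induction over the phases.

\emph{Updates.} Assume ($\mathcal I1$) at the start of a phase, and use the notation of Lemma~\ref{lem:phase}. Since $1-48\eps\le(1-\eps)^2$, the terms containing $\nu$ do not increase $\Psi$. Hence $\Psi'\le\Psi+6\beta\le10\beta$.

If $N'\le N+7\beta$, then $\Phi'\le\Phi+10\beta\le17\beta$. Otherwise $N'\le U'/(1-\eps)+7\beta$. Using $1-49\eps\le(1-\eps)(1-48\eps)$ and $A'\le L'$, we get $\Phi'\le\Psi'+7\beta\le17\beta$. So ($\mathcal I2$) holds up to the next \textsc{Rebuild}.

\emph{Rebuild.} Assume ($\mathcal I2$) before a \textsc{Rebuild}, and use the notation of Lemma~\ref{lem:rebuild}. The values $A$ and $L$ do not change. If $N<m$, then $\theta=1$, and ($\mathcal I1$) follows immediately. So let $N\ge m$. Then $\eps\theta N=\beta$.

If $\Phi<0$, then $\Phi'\le6\beta$, because $N'\le N+6\beta$. If $\Phi\ge0$, then $\theta(N-L)\ge49\eps\theta N=49\beta$. Hence $N'\le N-43\beta$, and
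\[
\Phi'\le17\beta-43(1-49\eps)\beta\le7\beta .
\]

If $\Psi<0$, then $\Psi'\le4\beta$, because $U'\le U+4\beta$. Suppose that $\Psi\ge0$. From $\Phi\le17\beta\le17\eps N$ we get $L\ge(1-66\eps)N\ge N/2$, and therefore $U\ge A\ge L/2\ge N/4$. It follows that $\theta(U-A)\ge48\eps\theta U\ge12\beta$. Hence $U'\le U-8\beta$, and
\[
\Psi'\le10\beta-8(1-48\eps)\beta\le4\beta .
\]
Thus ($\mathcal I1$) holds at the start of the next phase.
\end{proof}

In particular, at all times
\begin{equation}\label{eq:height}
Nh_B\le\frac{\LIN(I(t))+17\beta h_B}{1-49\eps}.
\end{equation}

\section{Migration Analysis}\label{sec:migration}

\subsection{Gradual Execution of a Rebuild}

We divide the strip into \emph{slots} of height $h_B$. The lowest $2m$ slots are \emph{spare}. The slots above them are numbered $1,2,\dots$, and slot $\ell$ is intended for level $\ell$. This gives every item a \emph{nominal position} in the strip.

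At the end of each phase, just before \textsc{Rebuild}, every item will be at its nominal position. \textsc{Rebuild} changes only the nominal packing. Let $D$ be the set from Lemma~\ref{lem:rebuild}, or $D=\emptyset$ in the first phase. Assign a separate spare slot to each number in $D$. An item whose nominal level lies in $D$ has a \emph{spare position}, namely its nominal position translated into the assigned spare slot. The items now lying in the slots of $D$ are exactly those whose new nominal level lies in $D$.

During the next phase, we catch up in two stages, moving one item at a time.
\begin{description}
\item[Stage 1.] The items in the slots of $D$ are moved to their spare positions. An arriving item is put at its spare position if its nominal level lies in $D$, and at its nominal position otherwise. The stage ends when the slots of $D$ are empty.
\item[Stage 2.] The items in the spare slots are moved to their nominal positions. An arriving item is put at its nominal position. The stage ends when the spare slots are empty.
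\end{description}
Departing items are simply removed.

The packing is always feasible. In Stage~1, the slots of $D$ contain only items that have not moved since the \textsc{Rebuild}. Every other slot, and in Stage~2 every slot, contains part of a single level of the current nominal packing.

Each stage empties at most $2m$ slots, and no item enters these slots during the stage. So the two stages move total area at most $4mh_B$, however many items arrive in the meantime.

The pace is set by a \emph{credit}, which is initially $0$. After a paying update of area $s$ has been carried out, the credit grows by $4s/\eps$. We then perform the pending moves in order, subtracting the area of each moved item, until the credit does not cover the next move. If no move is pending, the credit is reset to $0$. A narrow arrival earns no credit and triggers no move.

The paying updates of a phase earn at least $4\beta h_B/\eps=4mh_B$. Therefore both stages are complete by the end of the phase, as promised.

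\subsection{Putting It Together}

The following theorem is the precise form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:precise}
The algorithm runs in polynomial time, and its height at time $t$ is at most
\[
\frac{\LIN(I(t))+17\beta h_B}{1-49\eps}+3mh_B .
\]
It satisfies Theorem~\ref{thm:main}(a) with $\mu=4/\eps$. A narrow arrival causes no repacking, and every update of a wide item has $\Repack(t)\le5w(i_t)/\eps$.
\end{theorem}

\begin{proof}
The number of levels does not decrease within a phase, and the last \textsc{Rebuild} reduced it by at most $m$. So only the spare slots and the slots $1,\dots,N+m$ are in use. The height bound follows from \eqref{eq:height}.

After every update, the credit is either $0$ or smaller than the area of a pending item. In particular it is less than $1$. The area moved in a time interval is at most the credit at its start plus the credit earned in it. This proves Theorem~\ref{thm:main}(a). If $i_t$ is wide, then $1<w(i_t)/\eps$, and so
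\[
\Repack(t)\le4\SIZE(i_t)/\eps+1\le5w(i_t)/\eps .
\]

Finally, an update requires at most one \textsc{Rebuild}. This consists of at most $\log_2m$ vertex computations in explicitly given polytopes and one call of Theorem~\ref{thm:kk}. The class of a narrow item $i$ has index $j\le\ln(1/w(i))/\eps$, so it has polynomial encoding length.
\end{proof}

For $h_B=1/\eps$, the additive term is $O(mh_B)=O(\eps^{-2}\log^2(1/\eps))$. Since $\LIN\le\OPT$, dividing $\eps$ by a suitable constant yields Theorem~\ref{thm:main}. Its last claim follows from $w(i)\le\Delta\SIZE(i)$ for items of height at least $1/\Delta$.

\appendix

\section{Proof of Theorem~\ref{thm:bins}}\label{app:bins}

We regard an item of size $s$ as a rectangle of width $s$ and height $1$, and take $h_B=1$, so that slots are bins. For arrivals alone, Theorem~\ref{thm:precise} already proves the claim. Departures of narrow items need more care.

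Call a narrow item \emph{medium} if its size exceeds $\eps^2$, and \emph{tiny} otherwise. We use \emph{main bins} numbered $1,2,\dots$, one separate bin for some medium items, and unnumbered \emph{extra bins} for tiny items. Throughout, $s$ is the size of the updated item.

\subsection{Wide and Medium Items}

Run the algorithm of Theorem~\ref{thm:precise} on the wide items alone, using the main bins as its slots. Let $\tilde L$ be the estimate of their LP value from Theorem~\ref{thm:kk}. The wide items then lie in bins with numbers at most
\[
n=(\tilde L+17\beta)/(1-49\eps)+3m .
\]
A wide update changes $n$ by $O(1)$. It inserts and removes wide items of total size $O(s/\eps)$, one at a time.

Medium items are grouped into \emph{bundles} of size in $[\eps,2\eps)$. A remainder of size less than $\eps$ stays in the separate bin. An arriving medium item joins the remainder. When a bundled item departs, the rest of its bundle joins the remainder. New bundles are then formed greedily from the remainder. So a medium update inserts and removes $O(1)$ bundles.

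The \emph{load} of a main bin is the total size of its wide items and bundles. We maintain that every main bin below the highest bin containing a bundle has load more than $1-2\eps$. The following rules achieve this.
\begin{itemize}
\item A bundle is inserted into the lowest main bin of load at most $1-2\eps$.
\item To insert a wide item into its prescribed bin, we take out bundles until it fits, and then reinsert these bundles by the first rule.
\item After a wide item or a bundle has been removed for any other reason, we refill its bin. As long as that bin has load at most $1-2\eps$ and some higher bin contains a bundle, we move one bundle down from the highest such bin.
\end{itemize}
Inserting or removing an object of size $v\ge\eps$ thus moves at most $v/\eps+1$ bundles. Altogether, a wide or medium update inserts and removes objects of total size $O(s/\eps)$, each of size at least $\eps$.

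Let $V$ be the total load and $z=\max\{n,\ V/(1-2\eps)+1\}$. All main bins of positive load have numbers at most $z$. A wide or medium update changes $z$ by $O(s/\eps)$.

Identify main bin $b$ with the interval $[b-1,b)$, and cut it into \emph{cells} of length $\eps$. In a bin of load $\lambda$, the first $\lceil\lambda/\eps\rceil$ cells are blocked. A cell is \emph{available} if it is not blocked and lies in $[0,z]$. A wide or medium update changes the availability of $O(s/\eps^2)$ cells. The number $g$ of available cells satisfies
\begin{equation}\label{eq:cells}
z\le V+\eps g+\eps z+\eps .
\end{equation}

\subsection{Tiny Items}

Following \cite{BJK,GGKW}, we keep the tiny items sorted and leave occasional gaps that stop long chains of shifts. Lay them end to end on an interval $[0,T)$, in order of non-increasing size.

Let $\pi>\eps^2$. A \emph{paging} of a subinterval with page length $\pi$ cuts it into nonempty half-open \emph{pages} of length at most $\pi$. An item belongs to the page containing its left end, so the items of a page have total size at most $\pi+\eps^2$. A page is \emph{full} if it has length $\pi$. It is \emph{short} if it is not full and is neither the first nor the last page.

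We require that any two short pages are separated by at least $1/\eps$ full pages. A subinterval of length $\lambda$ then has at most $(1+\eps)\lambda/\pi+3$ pages.

\begin{lemma}\label{lem:paging}
A paging can be maintained under the following operations.
\begin{enumerate}
\item[(i)] Moving an end of the subinterval. Only items whose left ends are passed change their page.
\item[(ii)] Inserting or cutting out a piece of length at most $s\le\eps^2$ inside one page, provided that all items to its right have size at most $s$. Items of total size $O(s/\eps)$ change their page.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) To shrink the subinterval, truncate or discard pages. To extend it, fill up the outermost page before adding a new one. No short page is created.

(ii) Consider the page $P$ containing the piece and the $2/\eps$ pages after it. If one of these pages is short or last, let $Q$ be the first such page. Otherwise let $Q$ be the $(1/\eps)$-th page after $P$. Shift the cuts between $P$ and $Q$ so that all pages other than $Q$ keep their lengths. If $Q$ becomes too long, split it into a full page followed by a remainder. If it becomes empty, discard it.

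With the first choice of $Q$, a short page is at worst replaced by another one between the same runs of full pages. With the second choice, the new short page is separated from all others by $1/\eps$ full pages. So the requirement is preserved.

It can happen that $Q\ne P$ is shorter than the piece to be cut out. Then we cut out only as much as the length of $Q$, discard $Q$, and repeat with the rest. This happens at most three times. Indeed, at most two short pages can come within reach of $P$, and if the last page is discarded, its predecessor is full or equal to $P$.

In total, $O(1/\eps)$ cuts are shifted or created. For each of them, the items that change their page lie to the right of the piece and have their left ends in an interval of length at most $s$. Their total size is at most $2s$.
\end{proof}

Put
\[
G=\max\Bigl\{0,\ \frac{(g-3)(\eps-\eps^2)}{1+\eps}\Bigr\},\qquad\tau=\min\{T,G\}.
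\]
We maintain a paging of $[0,\tau)$ with page length $\eps-\eps^2$. It has at most $g$ pages, and each is stored in its own available cell. We also maintain a paging of $[\tau,T)$ with page length $1-\eps^2$, and store each of its pages in its own extra bin. A page stays where it is unless its cell ceases to be available. New and displaced pages are assigned at the end of the update.

\subsection{Putting It Together}

\paragraph{Migration}
A wide or medium update changes $G$, and hence $\tau$, by $O(s/\eps)$. By Lemma~\ref{lem:paging}(i), this moves tiny items of total size $O(s/\eps)+\eps^2=O(s/\eps)$. In addition, $O(s/\eps^2)$ pages lose their cells, and each holds size at most $\eps$.

Now consider the update of a tiny item with left end $p$. No wide or medium item moves, and $G$ is unchanged. An arrival is one application of Lemma~\ref{lem:paging}(ii), or of (i) for the second paging if $p=T$. A departing item meets $O(1)$ pages, because it cannot cover a full page. We cut out its pieces from right to left by Lemma~\ref{lem:paging}(ii).

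Afterwards we move the common end of the two pagings to the new value of $\min\{T,G\}$. If it moves at all, it travels a distance of at most $s$ and does not go to the left of $p$. So it passes only items of size at most $s$, of total size at most $2s$. Every update therefore repacks size $O(s/\eps)$.

\paragraph{Approximation guarantee}
If $\tau=T$, there are no extra bins, and we use at most
\[
z+2\le(1+O(\eps))\OPT+O(m)
\]
bins. Otherwise $\tau=G\ge(1-2\eps)\eps g-3\eps$, and \eqref{eq:cells} gives $z\le(1+O(\eps))(V+\tau)+O(1)$. There are at most $(1+O(\eps))(T-\tau)+3$ extra bins. The total is then at most $(1+O(\eps))(V+T)+O(1)$, and $V+T\le\OPT$.

All operations take polynomial time, and $m=O(\eps^{-1}\log^2(1/\eps))$. Rescaling $\eps$ completes the proof of Theorem~\ref{thm:bins}.\qed

\end{document}
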